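\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\p}{\partial}
\newcommand{\z}{\bar z}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbars}{\bar\partial^*_t}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
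\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Closed range of $\dbar$ via a first order system]{Closed range of $\dbar$ in weighted Sobolev spaces on unbounded domains via a first order system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harrington and Raich that $\dbar$ has closed range in Gaussian weighted Sobolev spaces on weak $Z(q)$ domains, which need not be bounded or pseudoconvex. Every operator in the theorem is read off from the inverse of a single first order operator, and one mollifier argument replaces elliptic regularization. We also show by examples that two of the solvability statements need an additional hypothesis in the pseudoconcave case, and we prove them in corrected form.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the main theorem of Harrington and Raich \cite{HR}. Fix $1\leq q\leq n-1$, and let $\Om\subset\C^n$ be a possibly unbounded domain that satisfies weak $Z(q)$. The theorem says that $\dbar$ has closed range, and that the $\dbar$-Neumann operator on $(0,q)$-forms is continuous, in Sobolev spaces with the weight $e^{-t|z|^2}$ once $|t|$ is large. Our goal is a short and self-contained proof.

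The weak $Z(q)$ condition was introduced in \cite{HaRa15}, and its $L^2$ theory on unbounded domains appears in \cite{HaRa17}. The Sobolev theorem extends Kohn's weighted theory for bounded pseudoconvex domains \cite{Koh73}. Kohn's argument and its descendants \cite{HaRa15,HR,HaRa19} prove a priori estimates and then justify them by elliptic regularization \cite{KoNi65}. On an unbounded domain this calls for the weighted trace and elliptic theory of \cite{HaRa14}. After that, the $\dbar$-Neumann operator, the solution operators, and the projections must be estimated in turn.

Two observations remove most of this work. First, let $M$ delete the $(0,q)$ component of a form of mixed degree, and consider
\[
A=\dbar+\dbars+i\gamma M,\qquad \gamma\sim|t|^{1/2}.
\]
The basic estimate in degree $q$ alone makes $A$ invertible in $L^2$, with $\|A^{-1}\|\leq6/\gamma$. Each operator in the theorem is a component of $A^{-1}$, $\dbar A^{-1}$, or $\dbars A^{-1}$, so only one estimate is needed. Second, the boundary is noncharacteristic for $A$, and $A$ can be commuted with tangential mollifiers. We measure the commutators in a truncated $k$th order norm that is finite on forms with only $k-1$ derivatives. The errors can then be absorbed directly, and no perturbed boundary value problem is needed.

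The tools are classical. Absorbing commutators by taking $|t|$ large is Kohn's idea. Tangential mollification for first order systems goes back to Friedrichs \cite{Fri44,Fri58}; see also \cite{Tar72,Rau85}. Our truncated norm is Peetre's $K$-functional \cite{BeLo76}, used like the regularized norms of \cite{Hor63}. The passage from $\Box$ to a first order system resembles the mixed formulation of the Hodge Laplacian \cite{AFW10}. From several complex variables we quote only the Morrey--Kohn--H\"ormander identity and the density lemma that accompanies it.

In the pseudoconcave case, where $t<0$, two of the solvability assertions in \cite{HR} are false as stated. Section \ref{sec:Zq} contains the definitions, the theorem with these two assertions corrected, and the counterexamples. Section \ref{sec:basic} proves the basic estimate, and Section \ref{sec:sobolev} proves the theorem.

\section{Weakly $Z(q)$ domains}\label{sec:Zq}

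\subsection{Notation}
A defining function for $\Om$ is \emph{uniformly $C^m$} if, on some tube $\{\dist(\cdot,\bd\Om)<\delta\}$, its $C^m$ norm is finite and its gradient is bounded away from zero. For $m=\infty$ we require this for every finite order. The boundary has \emph{positive reach} if each point $z$ of some such tube has a unique nearest point $\pi(z)\in\bd\Om$. We assume both properties throughout.

Let $\nu$ be the outward unit normal and $\rho$ the signed distance to $\bd\Om$, negative in $\Om$. On a thinner tube, $(\pi,\rho)$ inverts the map $(\zeta,r)\mapsto\zeta+r\nu(\zeta)$. Hence $\pi$ and $\nabla\rho=\nu\circ\pi$ are uniformly $C^{m-1}$ there (compare \cite{HaRa13}). Fix a cutoff $0\leq\psi\leq1$ that is a smooth function of $\rho$, is supported in this tube, and equals $1$ near $\bd\Om$. We write $x\in\R^{2n}$ for the real coordinates of $z$, $\rho_j=\p\rho/\p z_j$, and $\rho_{j\bar k}=\p^2\rho/\p z_j\p\z_k$.

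Let $L^2$ be the space of sums $f=f^{(0)}+\dots+f^{(n)}$, where $f^{(p)}$ is a $(0,p)$-form with coefficients in $L^2(\Om,e^{-t|z|^2})$. Its inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The operator $\dbar$ has its maximal domain, $\dbars$ is its Hilbert space adjoint, and $\vartheta_t$ is its formal adjoint. Set
\[
D=\dbar+\dbars,\qquad \Box=D^2=\dbar\dbars+\dbars\dbar,\qquad D_0=\dbar+\vartheta_t.
\]
Here $D_0$ acts in the sense of distributions, with no boundary condition. Relative to $L^2=\ker\dbar\oplus(\ker\dbar)^\perp$, the operator $D$ is off-diagonal, and its entries are a closed operator and its adjoint. Thus $D$ is self-adjoint, and
\begin{equation}\label{eq:orth}
\|Df\|^2=\|\dbar f\|^2+\|\dbars f\|^2=\sum_p\|Df^{(p)}\|^2.
\end{equation}
We denote by $N_p$ the inverse of $\Box$ on $(0,p)$-forms, when it exists. As usual, $N_p\dbar$ and $N_p\dbars$ stand for the bounded operators $(\dbars N_p)^*$ and $(\dbar N_p)^*$.

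We always take $|t|\geq1$. Constants $C$ may depend on $\Om$, the matrix $\Upsilon$ below, and the Sobolev index, but never on $t$. Constants $C_t$ may also depend on $t$.

\subsection{Weak $Z(q)$ domains and the main theorem}
Let $\mu_1\leq\dots\leq\mu_{n-1}$ be the eigenvalues of the Levi form of $\rho$.

\begin{defn}[\cite{HaRa15,HaRa17}]\label{def:Zq}
The domain $\Om$ satisfies \emph{weak $Z(q)$} if there is a hermitian matrix $\Upsilon=(\Upsilon^{\bar kj})$ on $\bd\Om$, uniformly bounded in $C^{m-1}$, such that $\sum_j\Upsilon^{\bar kj}\rho_j=0$ and
\[
0\leq\Upsilon\leq I,\qquad \mu_1+\dots+\mu_q\geq\sum_{j,k}\Upsilon^{\bar kj}\rho_{j\bar k},\qquad \inf_{\bd\Om}|q-\Tr\Upsilon|>0.
\]
\end{defn}

If $\bd\Om$ is connected, then $q-\Tr\Upsilon$ has constant sign. We call $t$ \emph{admissible} if it has that sign.

\begin{defn}\label{def:nonradial}
The domain $\Om$ is \emph{asymptotically non-radial} if there are $\theta\in(0,1)$ and $R_0>0$ such that $|x\cdot\nu|\leq\theta|x|+R_0$ on $\bd\Om$.
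\end{defn}

This is hypothesis (HVI) of \cite{HaRa14} for the weight $t|z|^2$. The formula that restates (HVI) in \cite[Definition 2.4]{HR} omits the absolute value, which we restore. We use only the upper bound on $(\sgn t)\,x\cdot\nu$. For $t>0$ that formula therefore suffices as printed, while for $t<0$ we need the other half of (HVI).

The spaces $H^s=H^s(\Om,e^{-t|z|^2},X)$ and their norms $\|\cdot\|_{t,s}$ are defined in Section \ref{sec:spaces}. When $P$ is $\dbar$, $\dbars$, or $\Box$, its domain in $H^s$ is $\{f\in H^s\cap\Dom(P):Pf\in H^s\}$.

\begin{thm}\label{thm:main}
Let $\Om\subset\C^n$ be an asymptotically non-radial domain whose boundary is connected and has positive reach. Suppose that $\Om$ has a uniformly $C^m$ defining function, $m\geq3$, and satisfies weak $Z(q)$ for some $1\leq q\leq n-1$. For each $0\leq s\leq m-2$ there is $T_s>0$ such that the following hold for all admissible $t$ with $|t|\geq T_s$.
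\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\dbar:H^s_{0,\tilde q}\to H^s_{0,\tilde q+1}$ has closed range for $\tilde q=q-1,q$.
\item $\dbars:H^s_{0,\tilde q+1}\to H^s_{0,\tilde q}$ has closed range for $\tilde q=q-1,q$.
\item $\Box$ has closed range on $H^s_{0,q}$.
\item $\Box$ is injective on $(0,q)$-forms.
\item Each operator $G$ in the list
\[
N_q,\quad \dbars N_q,\quad N_q\dbars,\quad \dbar N_q,\quad N_q\dbar,\quad \dbars N_q\dbar,\quad \dbar\dbars N_q,\quad \dbars\dbar N_q
\]
is continuous from $H^s$ to $H^s$ in the appropriate degrees, and
\begin{equation}\label{eq:main}
\|Gf\|_{t,s}^2\leq C\|f\|_{t,s}^2+C_t\|f\|^2.
\end{equation}
\item Let $\tilde q=q$ or $q+1$, and let $\alpha\in H^s_{0,\tilde q}$ be $\dbar$-closed. If $t<0$ and $\tilde q=q+1$, assume also that $\alpha\perp\ker\dbar\cap\ker\dbars$. Then $\alpha=\dbar u$ for some $u\in H^s_{0,\tilde q-1}$.
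\item Let $m=\infty$, let $\tilde q=q$ or $q+1$, and let $\alpha\in C^\infty_{0,\tilde q}(\overline\Om)$ be $\dbar$-closed. If $q-\Tr\Upsilon<0$, assume also that $\alpha$ satisfies the hypotheses of {\rm(vi)} for all $s$ and all $t\leq-T_s$. Then $\alpha=\dbar u$ for some $u\in C^\infty_{0,\tilde q-1}(\overline\Om)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 2.6]{HR}, except for the two sentences containing ``assume also.'' Neither applies when $q-\Tr\Upsilon>0$, and in that case (vii) imposes no growth condition on $\alpha$. The next two examples show that neither sentence can be deleted. In both, $n=3$, $q=1$, and $\Upsilon^{\bar kj}=\delta_{jk}-4\rho_k\rho_{\bar j}$ is the projection onto the complex tangent space. Then $q-\Tr\Upsilon=-1$, and the Levi condition in Definition \ref{def:Zq} reads $\mu_2\leq0$. Both also have $|x\cdot\nu|=1$ and $m=\infty$, so all the hypotheses on $\Om$ hold.

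\begin{example}
Let $\Om=\{|z_1|<1\}\subset\C^3$ and $t<0$. The form $\alpha=e^{t(|z_2|^2+|z_3|^2)}\,d\z_2\wedge d\z_3$ is $\dbar$-closed and belongs to every $H^s$. If $u=\sum u_j\,d\z_j\in C_c^\infty(\overline\Om)$, then
\[
(\dbar u,\alpha)=\int_\Om\Big(\frac{\p u_3}{\p\z_2}-\frac{\p u_2}{\p\z_3}\Big)e^{-t|z_1|^2}\,dV=0.
\]
Such $u$ are dense in $\Dom(\dbar)$, so $\alpha$ is orthogonal to the range of $\dbar$. Thus (vi) fails for $\tilde q=q+1$ without the orthogonality condition, which is also plainly necessary.
\end{example}

\begin{example}
Let $\ell=2$ or $3$, $z'=(z_1,\dots,z_\ell)$, and $\Om=\{|z'|>1\}\subset\C^3$. The Bochner--Martinelli form
\[
\alpha=|z'|^{-2\ell}\sum_{j=1}^\ell(-1)^{j-1}\z_j\,d\z_1\wedge\dots\wedge\widehat{d\z_j}\wedge\dots\wedge d\z_\ell
\]
is smooth on $\overline\Om$ and $\dbar$-closed. The integral of $\alpha\wedge dz_1\wedge\dots\wedge dz_\ell$ over the sphere $|z'|=2$ in $\C^\ell\times\{0\}$ is nonzero, so $\alpha$ is not $\dbar$-exact by Stokes' theorem. Thus (vii) fails without the extra hypothesis, both for $\tilde q=q$ and for $\tilde q=q+1$.
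\end{example}

\section{The basic estimate}\label{sec:basic}

From now on $\Om$ is as in Theorem \ref{thm:main} and $t$ is admissible. The estimate in this section is due to Harrington and Raich \cite{HaRa15,HaRa17}. We include a condensed form of their integration by parts.

We use two standard facts \cite[Lemma 4.3.2 and Proposition 4.3.1]{ChSh01}, \cite{Hor65}. They are local, so multiplication by cutoffs $\eta(z/R)$, $R\to\infty$, carries them over to unbounded domains. First, $C_c^\infty(\overline\Om)$ is dense in $\Dom(\dbar)$, and $C^2_c(\overline\Om)\cap\Dom(\dbars)$ is dense in $\Dom(D)$, in the graph norms. Second, a $(0,p)$-form $f\in C^2_c(\overline\Om)\cap\Dom(\dbars)$ satisfies the Morrey--Kohn--H\"ormander identity
\begin{equation}\label{eq:MKH}
\|Df\|^2=\sum_{|J|=p}\sum_k\Big\|\frac{\p f_J}{\p\z_k}\Big\|^2+tp\|f\|^2+\int_{\bd\Om}\sum_{|I|=p-1}\sum_{j,k}\rho_{j\bar k}f_{jI}\overline{f_{kI}}\,e^{-t|z|^2}d\sigma,
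\end{equation}
with sums over increasing multiindices. For $p\leq n-1$, the sum in the boundary integral is at least $(\mu_1+\dots+\mu_p)|f|^2$, as one sees by diagonalizing the Levi form. For $p=n$, the form $f$ vanishes on $\bd\Om$.

\begin{prop}\label{prop:basic}
There are $c\in(0,1]$ and $T_0\geq1/c$ with the following property. If $|t|\geq T_0$ and $p\in\{q,q+\sgn t\}$, then
\[
c|t|\,\|f\|^2\leq\|Df\|^2\quad\text{for all $(0,p)$-forms }f\in\Dom(D).
\]
\end{prop}

\begin{proof}
Let $\upsilon_i\in[0,1]$ be the diagonal entries of $\Upsilon$ in a basis that diagonalizes the Levi form. Then $\sum_{i\leq q}\mu_i\geq\sum_i\upsilon_i\mu_i$ by hypothesis, while $\sum_{i\leq q}(\mu_i-\mu_q)\leq\sum_i\upsilon_i(\mu_i-\mu_q)$ term by term. Subtracting gives $\mu_q(q-\Tr\Upsilon)\geq0$, that is, $t\mu_q\geq0$. Hence
\begin{equation}\label{eq:levi}
\mu_1+\dots+\mu_p\geq\mu_1+\dots+\mu_q\geq\sum_{j,k}\Upsilon^{\bar kj}\rho_{j\bar k}\qquad\text{if }p\leq n-1.
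\end{equation}
Extend $\Upsilon$ to $\Om$ as $\psi\,\Upsilon\circ\pi$ if $t>0$, and as $\psi\,\Upsilon\circ\pi+(1-\psi)I$ if $t<0$. The extension is bounded in $C^2$, satisfies $0\leq\Upsilon\leq I$, and has $\sum_j\Upsilon^{\bar kj}\rho_j=0$ near $\bd\Om$. Moreover $t(p-\Tr\Upsilon)\geq2c|t|$ on $\Om$ for some $c\in(0,1]$.

Let $g=f_J$ be a coefficient of a form as in \eqref{eq:MKH}, and write $dV_t=e^{-t|z|^2}dV$. Define vectors $a,b,v$ by
\[
a_j=\frac{\p\bar g}{\p z_j},\qquad b_j=\frac{\p g}{\p z_j}-t\z_jg,\qquad v_k=\sum_j\frac{\p\Upsilon^{\bar kj}}{\p z_j},
\]
and let $(\Upsilon a)_k=\sum_j\Upsilon^{\bar kj}a_j$. Integrate
$\sum_{j,k}\big[\p_{\z_k}(\Upsilon^{\bar kj}b_j\bar ge^{-t|z|^2})-\p_{z_j}(\Upsilon^{\bar kj}\bar a_k\bar ge^{-t|z|^2})\big]$ over $\Om$. There is no boundary term because $\Upsilon$ is tangential, so
\[
\int_\Om\la\Upsilon a,a\ra\,dV_t=\int_\Om\big(\la\Upsilon b,b\ra-t\Tr\Upsilon\,|g|^2+\Rre\la\bar gb-ga,v\ra\big)\,dV_t.
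\]
Adding $\int\la(I-\Upsilon)a,a\ra\,dV_t$ and regrouping, we obtain
\begin{align*}
\int_\Om(|a|^2+t\Tr\Upsilon\,|g|^2)\,dV_t
={}&\int_\Om\Rre\big(\la(I-\Upsilon)a,a-2\bar gv\ra+\la\Upsilon b,b+2gv\ra\big)\,dV_t\\
&+\int_\Om\Rre\la\bar gb+ga,(I-2\Upsilon)v\ra\,dV_t.
\end{align*}
The first integrand on the right is at least $-|v|^2|g|^2$, by completing squares. In the second, $(\bar gb_j+ga_j)e^{-t|z|^2}=\p_{z_j}(|g|^2e^{-t|z|^2})$, so we integrate by parts. The interior term is $O(\|g\|^2)$, and the coefficient of $|g|^2$ in the boundary term is
\[
\la(\rho_j),(I-2\Upsilon)v\ra=\sum_{j,k}\rho_j\,\p_{\z_k}\Upsilon^{\bar kj}=-\sum_{j,k}\Upsilon^{\bar kj}\rho_{j\bar k}.
\]
Since $|a|^2=\sum_k|\p g/\p\z_k|^2$, we may sum over $J$ and substitute in \eqref{eq:MKH}. The total boundary term is nonnegative by \eqref{eq:levi}, or zero if $p=n$. Hence $\|Df\|^2\geq(2c|t|-C)\|f\|^2$, and the proposition follows by density.
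\end{proof}

In particular, the self-adjoint operator $\Box$ is bounded below by $c|t|$ in these degrees. So $N_p$ exists and $DN_p$ is bounded on $L^2$.

\section{Solvability of $\dbar$ in the weighted Sobolev spaces}\label{sec:sobolev}

\subsection{The Sobolev spaces}\label{sec:spaces}
Let $X_j=\p/\p x_j-2tx_j$ and $\nabla_X=(X_1,\dots,X_{2n})$. For an integer $k\geq0$, the space $H^k$ consists of the forms with
\[
\|f\|_{t,k}^2=\sum_{|\alpha|\leq k}\|X^\alpha f\|^2<\infty.
\]
For $k-1<s<k$, the space $H^s$ is the real interpolation space with norm
\[
\|f\|_{t,s}^2=\int_0^\infty\tau^{-2s/k}\kappa(\tau,f)^2\,\frac{d\tau}\tau,\qquad \kappa(\tau,f)=\inf_{f=f_0+f_1}\big(\|f_0\|+\tau\|f_1\|_{t,k}\big).
\]

We will work with a norm in which multiplication by $w=|t|(1+|z|^2)^{1/2}$ counts as one derivative. Put
\[
\nabla_w^kf=\big(w^{k-|\alpha|}\p_x^\alpha f\big)_{|\alpha|\leq k},\qquad \tn f_k=\|\nabla_w^kf\|,\qquad W^k=\{f:\tn f_k<\infty\}.
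\]
All derivatives of $w$ and of $tx_j$ are $O(w)$. Hence, uniformly in $t$,
\begin{equation}\label{eq:Wfacts}
|t|\,\tn f_{k-1}\leq\tn f_k,\qquad \tn{\vartheta_tf}_{k-1}\leq C\tn f_k,\qquad
\tn f_k\approx\tn{\nabla_w^{k-1}f}_1,
\end{equation}
and $\tn f_k\approx\sum_{|\alpha|\leq k}\|w^{k-|\alpha|}X^\alpha f\|$. Cutting off and mollifying shows that $C_c^\infty(\overline\Om)$ is dense in both $W^k$ and $H^k$. The next lemma, a relative of \cite[Proposition 3.5]{HaRa14}, is our only use of non-radiality.

\begin{lem}\label{lem:spaces}
We have $H^k=W^k$, with $\|f\|_{t,k}\leq C\tn f_k$ and $\tn f_k\leq C\|f\|_{t,k}+C_t\|f\|$.
\end{lem}

\begin{proof}
The first inequality is clear. For the second, let $\la x\ra=(1+|x|^2)^{1/2}$ and
\[
V=(\sgn t)\,x-(\theta\la x\ra+R_0)\,\psi\nabla\rho.
\]
Then $V\cdot\nu\leq0$ on $\bd\Om$, $|V|+|\diver V|\leq C\la x\ra$, and $tV\cdot x\geq|t|\big((1-\theta)\la x\ra^2-C\la x\ra\big)$. For $g\in C_c^\infty(\overline\Om)$, the divergence theorem gives
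\[
0\geq\int_\Om\diver\big(V|g|^2e^{-t|z|^2}\big)\,dV=\int_\Om\Big((2tV\cdot x+\diver V)|g|^2+2\Rre\big(\bar g\,V\cdot\nabla_Xg\big)\Big)\,dV_t.
\]
By Cauchy--Schwarz, $\|wg\|\leq C(\|\nabla_Xg\|+|t|\,\|g\|)$. For $f\in C_c^\infty(\overline\Om)$, apply this to $g=w^{k-1-|\alpha|}X^\alpha f$ with $|\alpha|=k-1,\dots,0$ in turn. The result is
\[
\tn f_k\leq C\|f\|_{t,k}+C|t|\,\tn f_{k-1}.
\]
The inclusion $W^k\subset W^{k-1}$ is compact, by Rellich's lemma and because $w\to\infty$. So the last term is at most $\frac12\tn f_k+C_t\|f\|$, and density finishes the proof.
\end{proof}

\subsection{Tangential mollifiers}
For $\ep>0$ and an array $F$ of functions in $L^2$, define the norms
\[
K(F)=\inf_{F=F_0+F_1}\big(\tn{F_0}_1^2+\ep^{-2}\|F_1\|^2\big)^{1/2},\qquad K_k(f)=K(\nabla_w^{k-1}f).
\]
Since $K(F)\leq\ep^{-1}\|F\|$, the norm $K_k(f)$ is finite for every $f\in W^{k-1}$. If it stays bounded as $\ep\to0$, then $\nabla_w^{k-1}f$ is the $L^2$ limit of a bounded sequence in $W^1$, so $f\in W^k$. Together with $K(F)\leq\tn F_1$, this gives
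\begin{equation}\label{eq:Ksup}
\tn f_k\approx\sup_{\ep>0}K_k(f)\qquad\text{for }f\in W^{k-1},
\end{equation}
where both sides may be infinite. Constants below do not depend on $\ep$, and the norm of a countable family of forms is the $\ell^2$ sum of their norms.

\begin{lem}\label{lem:key}
Let $1\leq k\leq m-2$ be an integer and let $|t|$ be large. For each $\ep>0$ there is a countable family $\Lambda$ of linear, degree preserving maps $W^{k-1}\to L^2$ with the following properties for $f\in W^{k-1}$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\|\Lambda f\|\leq CK_k(f)$.
\item Let $P=\dbar$ or $\dbars$. If $f\in\Dom(P)$ and $Pf\in W^{k-1}$, then each member of $\Lambda f$ lies in $\Dom(P)$, and $\|P\Lambda f-\Lambda Pf\|\leq CK_k(f)$.
\item If $D_0f\in W^{k-1}$, then $K_k(f)\leq C\big(\|\Lambda f\|+\tn{D_0f}_{k-1}+\tn f_{k-1}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
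\emph{Step 1: Charts.} Let $\{\chi_j\}$ be a partition of unity made of lattice translates of one smooth function. Take $\supp\chi_j$ in the concentric half of a ball $U_j$ of small fixed radius, and discard the balls that miss $\Om$. Suppose that the matrices $c_j$ are supported in $U_j$ and uniformly bounded in $C^1$, and that $\supp F_j\subset\supp\chi_j$. Then
\begin{equation}\label{eq:glue}
\sum_jK(c_jF)^2\leq CK(F)^2,\qquad K\Big(\sum_jF_j\Big)^2\leq C\sum_jK(F_j)^2.
\end{equation}
Indeed, by bounded overlap both inequalities hold for $\|\cdot\|$ and $\tn\cdot_1$. We apply them to the pieces of a decomposition, after cutting off the pieces of $F_j$ to $U_j$.

On $U_j$ choose uniformly $C^m$ coordinates $(y,r)\in\R^{2n-1}\times\R$ in which $\Om$ is given by $r<0$ and $|\nabla r|=1$. If $U_j$ meets $\bd\Om$, take $r=\rho$ and let $y$ be the projection onto a tangent hyperplane. Otherwise take translated Euclidean coordinates. Choose a uniformly $C^{m-1}$ orthonormal frame of $(0,1)$-forms with $\bar\omega_n=2\dbar r$. Translations and derivatives in $(y,r)$ will act on coefficients in this frame.

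Let $\lambda$ be the value of $w$ at the center of $U_j$, so that $w/\lambda$ and $\lambda/w$ are uniformly smooth on $U_j$. Each of $\dbar$, $\vartheta_t$, and $D_0$ has the form
\begin{equation}\label{eq:normal}
\sigma\p_r+B,\qquad B=\sum_ia_i\p_{y_i}+\lambda b,
\end{equation}
with matrices $a_i,b$ uniformly bounded in $C^{m-2}$. The matrix $\sigma$ is \emph{constant}: it equals $\frac12\bar\omega_n\wedge$ for $\dbar$, and minus the adjoint of this for $\vartheta_t$. For $D_0$ we therefore have $\sigma^2=-\frac14I$, so $\sigma$ is invertible.

A form $v\in L^2$ supported in a compact subset of $U_j$ lies in $\Dom(\dbar)$ if and only if $\dbar v\in L^2$ on $\{r<0\}$. It lies in $\Dom(\dbars)$ if and only if $\vartheta_t$ of its extension by zero is in $L^2$ across $r=0$, because $C_c^\infty(\overline\Om)$ is dense in $\Dom(\dbar)$. Now let $E$ be a constant coefficient differential operator or a convolution in $y$ that keeps the support in $U_j$. It commutes with $\sigma\p_r$ and with extension by zero. Hence, for $v\in\Dom(P)$,
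\begin{equation}\label{eq:domain}
Ev,\ EPv,\ [B,E]v\in L^2\quad\Longrightarrow\quad Ev\in\Dom(P),\quad PEv=EPv+[B,E]v.
\end{equation}

\emph{Step 2: One derivative.} On each chart we construct at most $2n+1$ operators $S$ such that, for $v\in L^2$ supported in $\supp\chi_j$,
\begin{align}
\|Sv\|+\|[B,S]v\|&\leq CK(v),\label{eq:S1}\\
K(v)&\leq C\Big(\sum_S\|Sv\|+\|D_0v\|\Big)\quad\text{if }D_0v\in L^2.\label{eq:S2}
\end{align}
The first is the scalar $S_0=\min(\lambda,\ep^{-1})$, for which \eqref{eq:S1} is immediate. If $\ep\lambda>1$, then $K(v)\leq\|S_0v\|$, and no other operator is needed.

Suppose that $\ep\lambda\leq1$. For $|h|\leq1$ set $\tau_hv(y,r)=v(y-\ep h,r)$ and $\Delta_h=\ep^{-1}(\tau_h-I)$. Since $\ep\leq1/\lambda\leq1/|t|$, these translations keep supports in $U_j$ and change $e^{-t|z|^2}$ by a bounded factor. Thus $\|\Delta_hv\|$ is bounded by both $C\tn v_1$ and $C\ep^{-1}\|v\|$. Applying these bounds to the cut-off pieces of a decomposition of $v$ gives $\|\Delta_hv\|\leq CK(v)$.

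Fix $\phi\in C_c^\infty(\{|h|<1\})$ with $\int\phi=1$. The remaining operators are
\[
S_\xi v=\int\xi(h)\,\Delta_hv\,dh,\qquad \xi\in\{\phi,\p_1\phi,\dots,\p_{2n-1}\phi\}.
\]
Since $\tau_h\p_{y_i}v=-\p_{h_i}\Delta_hv$, an integration by parts in $h$ gives Friedrichs' identity
\[
[S_\xi,B]v=\int\Big(\sum_i\p_{h_i}(\xi\,\Delta_ha_i)\,\Delta_hv+\lambda\,\xi\,(\Delta_hb)\,\tau_hv\Big)\,dh.
\]
It extends from smooth $v$ to $v\in L^2$ by continuity. The factors $\p_{h_i}(\xi\Delta_ha_i)$ and $\Delta_hb$ are bounded, and $\lambda\|v\|=\|S_0v\|$. This proves \eqref{eq:S1}.

For \eqref{eq:S2}, let $v_0=(I+\ep S_\phi)v$ be the tangential mollification of $v$. Then
\[
\ep^{-1}\|v-v_0\|=\|S_\phi v\|,\qquad \lambda\|v_0\|\leq C\|S_0v\|,\qquad \p_{y_i}v_0=S_{\p_i\phi}v.
\]
It remains to bound $\p_rv_0=\sigma^{-1}(D_0v_0-Bv_0)$. The relations just displayed control $Bv_0$. Also $D_0v_0=(I+\ep S_\phi)D_0v+\ep[B,S_\phi]v$, and the last term has norm at most $C\ep K(v)\leq C\|v\|\leq C\|S_0v\|$. This proves \eqref{eq:S2}.

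\emph{Step 3: Higher derivatives.} Let $l=k-1$. Let $\Lambda$ consist of all the operators $ST$, over all charts, where
\[
Tf=\lambda^{l-|\beta|}\p_y^\beta(\chi_jf),\qquad|\beta|\leq l.
\]
For each operator $P$ in \eqref{eq:normal}, Leibniz' rule shows that $Tf$ and $[P,T]f$ have the form $c_j\nabla_w^lf$, with $c_j$ supported in $\supp\chi_j$. The $c_j$ involve at most $l$ derivatives of $a_i$ and $b$, so they are uniformly $C^1$ because $l+1\leq m-2$. By \eqref{eq:glue},
\[
\sum_{j,T}\big(K(Tf)^2+K([P,T]f)^2\big)\leq CK_k(f)^2.
\]
Now (a) follows from \eqref{eq:S1}. So does (b), since two applications of \eqref{eq:domain} give $STf\in\Dom(P)$ and
\[
PSTf-STPf=[B,S]Tf+S[P,T]f.
\]

For (c), substitute $\p_r=\sigma^{-1}(D_0-B)$ repeatedly, lowering the number of $r$-derivatives by one each time. This yields
\[
\nabla_w^l(\chi_jf)=\sum_Tc_T\,Tf+c'\,\nabla_w^{l-1}D_0(\chi_jf)
\]
with uniformly $C^1$ matrices $c_T$ and $c'$, where the last term is absent if $l=0$. Apply $K$, using \eqref{eq:S2} on $Tf$ and $K\leq\tn\cdot_1$ on the last term:
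\[
K\big(\nabla_w^l(\chi_jf)\big)\leq C\Big(\sum_{S,T}\|STf\|+\sum_T\|TD_0f+[D_0,T]f\|+\tn{D_0(\chi_jf)}_l\Big).
\]
Squaring and summing over $j$ with \eqref{eq:glue} gives (c).
\end{proof}

\subsection{A first order system}
Fix $p\in\{q,q+\sgn t\}$ and $|t|\geq T_0$. Put
\[
\gamma=(c|t|)^{1/2},\qquad Mu=u-u^{(p)},\qquad A=D+i\gamma M,
\]
and note that $1\leq\gamma\leq|t|$.

\begin{prop}\label{prop:system}
The operator $A:\Dom(D)\to L^2$ is bijective. For each integer $0\leq k\leq m-2$ there is $T_k$ such that, if $|t|\geq T_k$ and $f\in W^k$, then $u=A^{-1}f$ satisfies
\begin{equation}\label{eq:system}
\gamma\tn u_k+\tn{\dbar u}_k+\tn{\dbars u}_k\leq C\tn f_k.
\end{equation}
\end{prop}

\begin{proof}
For $u\in\Dom(D)$ we have $\gamma\|Mu\|^2=\Imm(Au,u)\leq\|Au\|\|u\|$. Proposition \ref{prop:basic} and \eqref{eq:orth} give $\gamma\|u^{(p)}\|\leq\|Du\|\leq\|Au\|+\gamma\|Mu\|$. Therefore
\[
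\gamma\|u\|\leq\|Au\|+2\gamma\|Mu\|\leq\|Au\|+2\big(\gamma\|u\|\,\|Au\|\big)^{1/2}.
\]
It follows that $\gamma\|u\|\leq6\|Au\|$ and $\|Du\|\leq7\|Au\|$. The same bounds hold for $A^*=D-i\gamma M$. So $A$ is bijective, and \eqref{eq:system} holds for $k=0$.

Assume \eqref{eq:system} for $k-1$, and let $f\in W^k$. Then $u$, $\dbar u$, and $\dbars u$ lie in $W^{k-1}$, so Lemma \ref{lem:key} applies to $u$. Since $\Lambda$ commutes with $M$, we have $A\Lambda u=\Lambda f+(D\Lambda u-\Lambda Du)$. The case $k=0$ and parts (a) and (b) of the lemma give
\begin{equation}\label{eq:tangential}
\gamma\|\Lambda u\|+\|\dbar\Lambda u\|\leq C\|A\Lambda u\|\leq C\tn f_k+CK_k(u).
\end{equation}
By induction and \eqref{eq:Wfacts}, $\gamma(\tn{Du}_{k-1}+\tn u_{k-1})\leq C\gamma\tn f_{k-1}\leq C\tn f_k$. Part (c) now yields
\[
\gamma K_k(u)\leq C\tn f_k+CK_k(u).
\]
Here $K_k(u)$ is finite, and $C$ depends on neither $t$ nor $\ep$. We absorb the last term by taking $|t|$ large, and \eqref{eq:Ksup} gives $\gamma\tn u_k\leq C\tn f_k$.

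Next apply (c) to $g=\dbar u\in W^{k-1}$. By (b) and \eqref{eq:tangential}, $\|\Lambda g\|\leq C\tn f_k$. Since $\dbar^2=\vartheta_t^2=0$,
\[
D_0g=\vartheta_tDu=\vartheta_t(f-i\gamma Mu),
\]
so $\tn{D_0g}_{k-1}\leq C\tn f_k$. Thus (c) and \eqref{eq:Ksup} give $\tn g_k\leq C\tn f_k$. Finally, $\dbars u=f-i\gamma Mu-g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $T_s=T_{\lceil s\rceil}$, large enough for both values of $p$.

\medskip
\emph{Proof of (v).} If $f$ has degree $p$, direct substitution shows that
\[
A^{-1}f=DN_pf-i\gamma N_pf,\qquad (A^*)^{-1}f=DN_pf+i\gamma N_pf.
\]
So for $u=A^{-1}f$,
\begin{gather*}
N_pf=\frac i\gamma u^{(p)},\qquad \dbars N_pf=u^{(p-1)},\qquad \dbar N_pf=u^{(p+1)},\\
\dbar\dbars N_pf=(\dbar u)^{(p)},\qquad \dbars\dbar N_pf=(\dbars u)^{(p)}.
\end{gather*}
If $g$ has degree $p\pm1$, then $(A^{-1}g,f)=(g,DN_pf)$ for all $f$ of degree $p$. Hence $(A^{-1}g)^{(p)}$ equals $N_p\dbar g$ when $g$ has degree $p-1$, and $N_p\dbars g$ when $g$ has degree $p+1$. In the first case, $\dbars N_p\dbar g=(\dbars A^{-1}g)^{(p-1)}$.

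By Proposition \ref{prop:system}, every operator $G$ in (v), with $p$ in place of $q$, therefore satisfies
\begin{equation}\label{eq:uniform}
\tn{Gf}_k\leq C\tn f_k,\qquad|t|\geq T_k.
\end{equation}
Lemma \ref{lem:spaces} turns this into $\|Gf\|_{t,k}\leq C\|f\|_{t,k}+C_t\|f\|$, which is \eqref{eq:main} for $s=k$.

Now let $k-1<s<k$. For $f=f_0+f_1$, use $\|Gf_0\|\leq C\|f_0\|$, the bound just proved for $Gf_1$, and $\|f_1\|\leq\|f\|+\|f_0\|$. We obtain
\[
\kappa(\tau,Gf)\leq(C+1)\kappa(\tau,f)+\tau C_t\|f\|\qquad\text{for }\tau\leq1/C_t.
\]
For larger $\tau$ use $\kappa(\tau,Gf)\leq C\|f\|$. Integration in $\tau$ gives \eqref{eq:main}.

\medskip
\emph{Proof of (i)--(iv) and (vi).} Let $P=\dbar$ or $\dbars$. In degree $p$ we have $I=PP^*N_p+P^*PN_p$. The two terms take values in $\ker P$ and $(\ker P)^\perp$, so they are the orthogonal projections onto these spaces. For $v\in\Dom(P)$ of degree $p$, it follows that
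\begin{equation}\label{eq:hodge}
Pv=0\ \Longrightarrow\ v=P(P^*N_pv),\qquad\qquad (N_pP^*)Pv=P^*PN_pv.
\end{equation}
The second identity holds because $(Pv,PN_pf)=(v,P^*PN_pf)$ for all $f$.

Take $p=q$. Each operator $P$ in (i) and (ii) either maps into degree $q$ or acts on degree $q$. Let $G=P^*N_q$ in the first case and $G=N_qP^*$ in the second. Then \eqref{eq:hodge} gives $PGP=P$. Since $P$ is closed and $G$ is bounded, the $L^2$ range of $P$ is closed. Since $G$ preserves $H^s$, the range of $P$ in $H^s$ is the intersection of $H^s$ with the $L^2$ range. This proves (i) and (ii). Parts (iii) and (iv) hold because $N_q$ inverts $\Box$ and preserves $H^s$.

In (vi), take $u=\dbars N_{\tilde q}\alpha$ if $\tilde q=q$ or $t>0$. In the remaining case, the hypothesis places $\alpha$ in the closure of the $L^2$ range of $\dbar$. That range is closed, so $u=N_q\dbars\alpha$ is a solution.

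\medskip
\emph{Proof of (vii).} We use the Mittag-Leffler scheme familiar from the bounded case \cite{Koh77}. Suppose that $E_1\leftarrow E_2\leftarrow\cdots$ are Banach spaces of $(0,\tilde q-1)$-forms, linked by continuous inclusions or restrictions, and that a form lying in all of them is smooth on $\overline\Om$. Suppose also that
\begin{itemize}
\item[(A)] $\dbar u_k=\alpha$ has a solution $u_k\in E_k$ for every $k$;
\item[(B)] every $\dbar$-closed form in $E_k$ is a limit in $E_{k-1}$ of $\dbar$-closed forms in $E_{k+1}$.
\end{itemize}
By (B) we can correct $u_{k+1}$ inductively by a closed form so that $\|u_{k+1}-u_k\|_{E_{k-1}}\leq2^{-k}$. The sequence then converges in every $E_k$ to a smooth solution.

If $q-\Tr\Upsilon<0$, choose a decreasing sequence $t_k\leq-T_k$, and let $E_k$ be $W^k$ with $t=t_k$. Then (A) is (vi). A closed form $h\in E_k$ has degree $q-1$ or $q$, and both are allowed values of $p$. By \eqref{eq:uniform} and \eqref{eq:hodge}, $h=\dbar v$ with $v\in W^k$; in degree $0$ this says $h=0$. Approximating $v$ in $W^k$ by forms in $C_c^\infty(\overline\Om)$ and applying $\dbar$ gives (B).

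If $q-\Tr\Upsilon>0$, no growth condition is available. In the spirit of the approximation theorems of \cite{Hor65}, we cut off and let $t\to\infty$. Take $p=\tilde q$, and display the dependence on $t$ by writing $N_{p,t}$ and $\tn\cdot_{k,t}$. Let $\Om_R=\Om\cap\{|z|<R\}$, let $L^2_k(\Om_R)$ be the ordinary Sobolev space of order $k$, and set $E_k=L^2_k(\Om_{2k})$. For a given $R$, choose $\eta\in C_c^\infty(\{|z|<R+2\})$ equal to $1$ on $\{|z|\leq R+1\}$. For any form $f$ and any fixed $h\in L^2_k(\Om_{R+2})$,
\begin{equation}\label{eq:gauss}
\begin{gathered}
\|f\|_{L^2_k(\Om_R)}\leq e^{tR^2/2}\tn f_{k,t},\qquad \tn f_{k,t+1}\leq2^k\tn f_{k,t},\\
\tn{\dbar\eta\wedge h}_{k,t}=O\big(t^ke^{-t(R+1)^2/2}\big)\quad\text{as }t\to\infty.
\end{gathered}
\end{equation}

For (A), let $R=2k$, $t_j=T_k+j$, and $g_0=\eta\alpha$. Define
\[
v_j=\dbar^*_{t_j}N_{p,t_j}g_j,\qquad g_{j+1}=g_j-\dbar v_j.
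\]
Every $g_j$ satisfies $\dbar g_j=\dbar\eta\wedge\alpha$, so \eqref{eq:hodge} gives $g_{j+1}=N_{p,t_j}\dbar^*_{t_j}(\dbar\eta\wedge\alpha)$. By \eqref{eq:uniform} and \eqref{eq:gauss}, the norms $\tn{g_{j+1}}_{k,t_j}$ and $\tn{v_{j+1}}_{k,t_{j+1}}$ are $O(t_j^ke^{-t_j(R+1)^2/2})$. Hence $g_j$ and $v_j$ decay exponentially in $L^2_k(\Om_R)$. The sum $u_k=\sum_jv_j$ solves $\dbar u_k=g_0=\alpha$ on $\Om_R$.

For (B), let $R=2k-2$ and let $h\in E_k$ be closed. By \eqref{eq:hodge}, the operator $\Pi_t=I-\dbars N_{p,t}\dbar$ maps forms in $\Dom(\dbar)$ to closed forms. By \eqref{eq:uniform} and \eqref{eq:gauss},
\[
\eta h-\Pi_t(\eta h)=\dbars N_{p,t}(\dbar\eta\wedge h)\longrightarrow0\quad\text{in }L^2_k(\Om_R)\text{ as }t\to\infty.
\]
Fix a large $t\geq\max(T_k,T_{k+1})$, and then approximate $\eta h$ in $W^k$ by some $g\in C_c^\infty(\overline\Om)$. The form $\Pi_tg$ is closed, lies in $W^{k+1}$, and is as close to $h$ in $L^2_k(\Om_R)$ as we wish. This proves (B) and the theorem.\qed

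\begin{rem}
On the spaces $W^k$, the proof does not use asymptotic non-radiality at all. It also shows that $N_q$ has norm $O(|t|^{-1})$ on $W^k$, and that the four canonical solution operators have norm $O(|t|^{-1/2})$.
\end{rem}

\begin{thebibliography}{AFW10}

\bibitem[AFW10]{AFW10} D.~N. Arnold, R.~S. Falk, and R. Winther, \emph{Finite element exterior calculus: from Hodge theory to numerical stability}, Bull. Amer. Math. Soc. \textbf{47} (2010), 281--354.

\bibitem[BL76]{BeLo76} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem[CS01]{ChSh01} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP Studies in Advanced Mathematics 19, 2001.

\bibitem[Fri44]{Fri44} K.~O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

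\bibitem[Fri58]{Fri58} K.~O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. \textbf{11} (1958), 333--418.

\bibitem[HR13]{HaRa13} P.~S. Harrington and A. Raich, \emph{Defining functions for unbounded $C^m$ domains}, Rev. Mat. Iberoam. \textbf{29} (2013); arXiv:1111.4177.

\bibitem[HR14]{HaRa14} P.~S. Harrington and A. Raich, \emph{Sobolev spaces and elliptic theory on unbounded domains in $\R^n$}, Adv. Differential Equations \textbf{19} (2014); arXiv:1209.4044.

\bibitem[HR15]{HaRa15} P.~S. Harrington and A. Raich, \emph{Closed range for $\dbar$ and $\dbar_b$ on bounded hypersurfaces in Stein manifolds}, Ann. Inst. Fourier \textbf{65} (2015); arXiv:1106.0629.

\bibitem[HRa]{HaRa17} P.~S. Harrington and A. Raich, \emph{Closed range of $\dbar$ on unbounded domains in $\C^n$}, arXiv:1507.06211.

\bibitem[HRb]{HR} P.~S. Harrington and A. Raich, \emph{Closed range of $\dbar$ in $L^2$-Sobolev spaces on unbounded domains in $\C^n$}, arXiv:1704.07507. Our references are to the arXiv text.

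\bibitem[HRc]{HaRa19} P.~S. Harrington and A. Raich, \emph{Strong closed range estimates: necessary conditions and applications}, arXiv:1904.09345.

\bibitem[H\"or63]{Hor63} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem[H\"or65]{Hor65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Koh73]{Koh73} J.~J. Kohn, \emph{Global regularity for $\dbar$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

\bibitem[Koh77]{Koh77} J.~J. Kohn, \emph{Methods of partial differential equations in complex analysis}, Proc. Sympos. Pure Math. 30, Part 1, Amer. Math. Soc., 1977, 215--237.

\bibitem[KN65]{KoNi65} J.~J. Kohn and L. Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem[Rau85]{Rau85} J. Rauch, \emph{Symmetric positive systems with boundary characteristic of constant multiplicity}, Trans. Amer. Math. Soc. \textbf{291} (1985), 167--187.

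\bibitem[Tar72]{Tar72} D.~S. Tartakoff, \emph{Regularity of solutions to boundary value problems for first order systems}, Indiana Univ. Math. J. \textbf{21} (1972), 1113--1129.

\end{thebibliography}

\end{document}
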